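\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\na}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\io}{\int_\Omega}
\newcommand{\andf}{\quad\hbox{and}\quad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Quasi-neutral limit of NPNS system at large voltage]
{Quasi-neutral limit of Nernst-Planck-Navier-Stokes system in the optimal range of voltages}
\author{Claude}
\date{Autonomous unpublished manuscript}

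\begin{abstract}
We study the binary Nernst-Planck-Navier-Stokes system in a bounded domain of dimension $2$ or $3$, with electroneutral boundary conditions, when the applied voltage $V$ may grow as the Debye length $\ve$ vanishes. For generic boundary data, we prove that the charge density tends to zero if and only if $\ve^2V\to0$. For two-dimensional Navier-Stokes flow and three-dimensional Stokes flow, we then identify the limit throughout this range, for large data and on arbitrary time intervals. It is the classical decoupled system if $V\ll\ve^{-1}$. If $V\sim\ve^{-1}$, a nonlinear diffusion along the field lines appears and the Maxwell stress drives the fluid. If $\ve^{-1}\ll V\ll\ve^{-2}$, this diffusion alone survives, on a shorter time scale. Finally, as long as the limit is smooth, we obtain the rate $\ve\sqrt V$, also for three-dimensional Navier-Stokes flow.
\end{abstract}

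\maketitle

\noindent{\bf Keywords:} Nernst-Planck-Navier-Stokes system; quasi-neutral limit; large voltage; modulated energy estimate.

\noindent{\sl AMS Subject Classification (2020):} 35B25; 35Q35; 76W05; 78A35

\section{Introduction}

Let $\Omega$ be a smooth bounded domain of $\R^d$, or the channel $\T^{d-1}\times(0,1)$, with $d=2$ or $3$. A binary electrolyte in $\Omega$ obeys the Nernst-Planck-Navier-Stokes (NPNS) system
\begin{equation}\label{NPNS}
\left\{\begin{array}{l}
\pt c_i+u\cdot\na c_i=D_i\dive(\na c_i+z_ic_i\na\Phi),\quad i=1,2,\\
-\ve^2\lap\Phi=\rho=z_1c_1+z_2c_2,\\
\pt u+\iota\,u\cdot\na u-\nu\lap u+\na p=-\rho\na\Phi,\qquad \dive u=0.
\end{array}\right.
\end{equation}
Here $c_i$ are the concentrations, $\Phi$ is the potential and $u$ is the velocity. The valences $z_1>0>z_2$, the diffusivities $D_i>0$ and the viscosity $\nu>0$ are arbitrary constants, and $\ve\in(0,1]$ is the scaled Debye length. We take $\iota=1$ for Navier-Stokes flow and $\iota=0$ for Stokes flow. We impose the electroneutral boundary conditions
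\begin{equation}\label{EN}
z_1c_1=-z_2c_2=\gamma(x)>0,\qquad \Phi=V\,W(x),\qquad u=0\qquad\hbox{on }\p\Omega,
\end{equation}
where $\gamma$ and $W$ are fixed smooth functions. The number $V\geq1$ is the applied voltage in units of the thermal voltage.

For fixed $V$, the limit $\ve\to0$ has a long history. For drift-diffusion equations we refer to \cite{GLMS,JP,WXM}, and for a coupling to the fluid on the torus to \cite{Li}. Constantin, Ignatova and Lee \cite{CI,CIL1,CIL2} studied global regularity and interior electroneutrality in bounded domains. The work closest to ours is that of P. Zhang and Y. Zhang \cite{ZZ}. For smooth well-prepared data, they proved that solutions of \eqref{NPNS}-\eqref{EN} converge at the rate $\ve$, on some time interval, to a decoupled system: the fluid is unforced, and the concentrations solve a linear transport-diffusion equation.

In applications, however, $V$ is as much a large parameter as $\ve^{-1}$. The thermal voltage is about $25$ millivolts, while electrophoresis and microfluidics use hundreds of volts. The estimate in \cite{ZZ} carries a factor $\exp(CV^2T)$, so that it gives no information once $V$ is a power of $\ve^{-1}$. Large voltages have mostly been treated by formal asymptotics, see \cite{BTA,Ru}. Our purpose is to find out up to which voltage the electrolyte remains neutral, and which equations it then obeys.

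We introduce
\begin{gather*}
n_i=|z_i|c_i,\qquad \psi=\Phi/V,\qquad \lam=\ve V,\qquad \mu=\ve^2V,\qquad L=1+\lam^2,\\
m_i=|z_i|D_i,\qquad m=\frac{m_1m_2}{m_1+m_2},\qquad D=\frac m{z_1}+\frac m{|z_2|},\qquad s_1=1,\quad s_2=-1.
\end{gather*}
Then $\lam^2=\mu V$, and \eqref{NPNS}-\eqref{EN} becomes
\begin{subequations}\label{sys}
\begin{gather}
\pt n_i+u\cdot\na n_i=D_i\lap n_i+s_im_iV\dive(n_i\na\psi),\label{sysa}\\
-\mu\lap\psi=\rho=n_1-n_2,\label{sysb}\\
\pt u+\iota\,u\cdot\na u-\nu\lap u+\na p=\lam^2\lap\psi\na\psi,\qquad\dive u=0,\label{sysc}\\
n_1=n_2=\gamma,\qquad\psi=W,\qquad u=0\qquad\hbox{on }\p\Omega.
\end{gather}
\end{subequations}
Let $b=D_1n_1-D_2n_2$ and $\sigma=m_1n_1+m_2n_2$, and let $k=m(n_1/m_1+n_2/m_2)$ be the Kohlrausch function. Two linear combinations of \eqref{sysa} give
\begin{gather}
\pt\rho+u\cdot\na\rho=\lap b+V\dive(\sigma\na\psi),\label{charge}\\
\pt k+u\cdot\na k=m\lap(c_1+c_2)-m\lam^2\dive(\lap\psi\na\psi).\label{kohl}
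\end{gather}
If $V\to\infty$ and $\lam\to\ell<\infty$, this leads formally to
\begin{equation}\label{lim1}
\left\{\begin{array}{l}
\pt n+v\cdot\na n=D\lap n-m\ell^2\dive(\lap\phi\na\phi),\qquad\dive(n\na\phi)=0,\\
\pt v+\iota\,v\cdot\na v-\nu\lap v+\na p=\ell^2\dive(\na\phi\otimes\na\phi),\qquad\dive v=0,\\
n=\gamma,\qquad\phi=W,\qquad v=0\qquad\hbox{on }\p\Omega.
\end{array}\right.
\end{equation}
For $\ell=0$, the equations of $n$ and $v$ are those of \cite{ZZ}. For $\ell>0$, the relation $n\lap\phi=-\na n\cdot\na\phi$ shows that $n$ diffuses with the tensor $D\,{\rm Id}+m\ell^2n^{-1}\na\phi\otimes\na\phi$. If $\lam\to\infty$, the natural time is $\tau=\lam^2t$, and one expects the degenerate system
\begin{equation}\label{lim2}
\p_\tau n=-m\dive(\lap\phi\na\phi),\qquad\dive(n\na\phi)=0,\qquad\phi|_{\p\Omega}=W.
\end{equation}
Here $n$ can be prescribed only where field lines cross the boundary. With $N$ the outer normal, we express this by
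\begin{equation}\label{bc2}
\io n\na\phi\cdot\na\xi\,dx=\int_{\p\Omega}\gamma\,\p_N\phi\,\xi\,dS\qquad\hbox{for all }\xi\in C^1(\overline\Omega)\hbox{ and a.e. }\tau.
\end{equation}

We denote by $\Gamma$ and $\Psi$ the harmonic extensions of $\gamma$ and $W$, and by $\|\cdot\|$ the norm of $L^2(\Omega)$. By a \emph{solution} on $[0,T]$ we mean a distributional solution of \eqref{sys} such that $n_i$ is nonnegative and bounded, $n_i-\Gamma\in L^2_T(H^1_0)\cap H^1_T(H^{-1})$, and $u$ is a Leray-Hopf solution of \eqref{sysc}. This class contains the strong solutions of \cite{CI,CIL1,ZZ}, and our results apply to each of its members. We always assume that, for fixed positive constants $n_*,n^*,M_0$,
\begin{equation}\label{data}
n_*\leq\gamma,\ n_i(0)\leq n^*,\qquad\|u(0)\|\leq M_0,\qquad\|\rho(0)\|_{H^{-1}}\leq M_0(\ve+\mu).
\end{equation}
The last condition says that the initial electrostatic energy is $O(L)$. It holds in particular if $\rho(0)=0$. Some statements also require that
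\begin{equation}\label{H}
d=2\qquad\hbox{or}\qquad\iota=0.\tag{H}
\end{equation}
The letter $M$ denotes constants depending only on $\Omega,T,\nu,z_i,D_i,\gamma,W,n_*,n^*$ and $M_0$, and never on $\ve$ or $V$.

Our first result determines the range of validity of quasi-neutrality.

\begin{thm}\label{thm1}
Let $d\in\{2,3\}$, $\iota\in\{0,1\}$ and $T>0$. There is $\ve_0>0$ such that every solution with $\ve\leq\ve_0$ and $V\geq1$ satisfies
\begin{equation}\label{upper}
\|\rho\|_{L^2_T(L^2)}\leq M\sqrt\mu,\qquad\hbox{and under \eqref{H},}\qquad\|\rho\|_{L^2_T(L^2)}\leq M(\ve+\mu).
\end{equation}
If $j=\int_{\p\Omega}\gamma\,\p_N\Psi\,dS\neq0$, then there is $V_0$, independent of $\ve$, such that
\begin{equation}\label{lower}
\|\rho\|_{L^2_T(L^2)}\geq M^{-1}\min\{1,\mu\}\qquad\hbox{for }V\geq V_0.
\end{equation}
Thus, if $j\ne0$ and $\ve\to0$, then $\rho\to0$ in $L^2_T(L^2)$ if and only if $\ve^2V\to0$.
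\end{thm}

Our main result identifies the limit in this whole range.

\begin{thm}\label{thm2}
Assume \eqref{H}, let $T>0$ be arbitrary, and put $Q=(0,T)\times\Omega$. Consider a sequence of solutions with $V\to\infty$ and $\ve^2V\to0$, such that $n_1(0)\rightharpoonup n_0$ and $u(0)\rightharpoonup v_0$ weakly in $L^2$.
\begin{enumerate}
\item If $\ve V\to\ell\in[0,\infty)$, then along a subsequence
\[
n_i\to n\ \hbox{ in }L^2(Q),\qquad\psi\to\phi\ \hbox{ in }L^2_T(H^1),\qquad u\rightharpoonup v\ \hbox{ in }L^2(Q).
\]
The limit satisfies $n_*\leq n\leq n^*$, $n-\Gamma\in L^2_T(H_0^1)$ and $\ell\phi\in L^2_T(H^2)$, and it is a weak solution of \eqref{lim1} with data $(n_0,v_0)$. Here $v\in L^\infty_T(L^2)\cap L^2_T(H^1_0)$ if $d=2$, and $v$ is given by Duhamel's formula if $d=3$. If $\ell=0$, the whole sequence converges.
\item If $\ve V\to\infty$, regard the solutions as functions of $(\tau,x)\in Q$, with $\tau=\lam^2t$. Then along a subsequence
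\[
n_i\rightharpoonup n\ \hbox{ weakly-$*$ in }L^\infty(Q),\qquad\psi\to\phi\ \hbox{ in }L^2_T(H^1).
\]
The limit satisfies $n_*\leq n\leq n^*$ and $\phi\in L^2_T(H^2)$, and it is a weak solution of \eqref{lim2}-\eqref{bc2} with datum $n_0$.
\end{enumerate}
\end{thm}

Our last result is quantitative and does not need \eqref{H}.

\begin{thm}\label{thm3}
Let $d\in\{2,3\}$, $\iota\in\{0,1\}$ and $T,M_1>0$. Let $(n,\phi,v)$ be a classical solution of \eqref{lim1} on $[0,T/L]\times\overline\Omega$, where $|\ell^2-\lam^2|\leq M_1\sqrt\mu$, such that at all times
\begin{equation}\label{smooth}
\|n\|_{C^2}+\|\phi\|_{C^3}+\|v\|_{C^1}+L^{-1}\bigl(\|\pt n\|_{L^\infty}+\|\pt\lap\phi\|_{L^\infty}\bigr)\leq M_1.
\end{equation}
For a solution of \eqref{sys}, put
\[
E(t)=\sum_{i=1}^2\|n_i-n\|^2+\frac1L\|u-v\|^2+\frac{\lam^2}L\|\na(\psi-\phi)\|^2,
\]
and assume that $E(0)\leq M_1\mu$. Then there are $\mu_0,M>0$, which may also depend on $M_1$, such that for $V\geq1$ and $\ve^2V\leq\mu_0$,
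\begin{equation}\label{rate}
\sup_{[0,T/L]}E+\int_0^{T/L}\Bigl(\sum_{i=1}^2\|\na(n_i-n)\|^2+\frac1L\|\na(u-v)\|^2+\lam^2\|\lap(\psi-\phi)\|^2\Bigr)dt\leq M\ve^2V.
\end{equation}
\end{thm}

\begin{rmk}
(1) For $V=1$ and $\ell=0$, Theorem \ref{thm3} recovers the rate $\ve$ of \cite[Theorem 1.1]{ZZ} for the concentrations and the velocity. One may take $\ell=0$ as long as $V\lesssim\ve^{-2/3}$. For $V\lesssim\ve^{-1}$, the factor $L$ is bounded, and the estimate covers any fixed interval on which the limit is smooth.

(2) Some condition like $j\neq0$ is needed in \eqref{lower}. Indeed, for constant $\gamma$, $(n_i,\psi,u)=(\gamma,\Psi,0)$ is a neutral solution at every voltage.

(3) The threshold $V\sim\ve^{-1}$ for decoupling is sharp. In the channel, let $W=0,1$ and $\gamma=\gamma_0\neq\gamma_1$ on the two walls. The planar steady states of \eqref{lim1} are given by $v=0$, $\phi'=J/n$, $J\int_0^1n^{-1}dy=1$, and the requirement that $Dn-m\ell^2J^2/(2n^2)$ be affine in $y$. They exist by the intermediate value theorem in $J\in[n_*,n^*]$, and they satisfy \eqref{smooth} uniformly in $\ell$. The profile $n$ is affine only if $\ell=0$.

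(4) We do not prove Theorem \ref{thm2} for three-dimensional Navier-Stokes flow, because we lack a sufficient uniform bound on the velocity. Uniqueness and global regularity for \eqref{lim1} with $\ell>0$, and for \eqref{lim2}, are also left open, as is the case of three or more species.
\end{rmk}

\begin{rmk}
The term $\dive(\lap\phi\na\phi)$ is known in physics. In one dimension it goes back to the injected plasma theory of Lampert and Rose \cite{LR}, and a one-dimensional nonlinear correction to ambipolar diffusion was derived formally by Ghosal and Chen \cite{GC}. Without this term, \eqref{lim1} is the Ohmic model of electrokinetics \cite{LSOCS}. We know of no earlier rigorous derivation of \eqref{lim1} with $\ell>0$, or of \eqref{lim2}.

Our proofs avoid the free energy, whose dissipation is of order $V^2$. They start from the quadratic cancellation used in \cite[Section 4]{CIL1} for regularity at fixed $\ve$. The point is that, under \eqref{EN}, the entire drift contribution becomes a multiple of $\lam^2$ and controls $\lam\psi$ in $H^2$. For Theorem \ref{thm3} we modulate this functional, in the spirit of \cite{Br,ZZ}, and use \eqref{charge} to remove the term that is linear in the error.
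\end{rmk}

The paper is organized as follows.

In Section \ref{sec2}, we derive estimates that are uniform in $\ve$ and $V$.

In Section \ref{sec3}, we prove Theorem \ref{thm1}.

In Section \ref{sec4}, we prove Theorem \ref{thm2}.

Finally, Section \ref{sec5} contains the proof of Theorem \ref{thm3}.

\section{Preliminaries and technical lemmas}\label{sec2}

We write $\bar n=(n_1+n_2)/2$, $\bar m=m_1+m_2$ and $\|\na\vec n\|^2=\sum_i\|\na n_i\|^2$, and we use the same convention for other pairs. We shall often use that $\|f\|_{H^2}\leq M\|\lap f\|$ for $f\in H^2\cap H^1_0$, that $L\leq2V^2$, and that
\begin{equation}\label{param}
\ve^2\leq\mu,\qquad L\leq2V\andf\ve^2L\leq2\mu\qquad\hbox{if }\mu\leq1.
\end{equation}

We begin with the maximum principle of \cite{CIL2} and \cite[Lemma 2.1]{ZZ}, with a proof that suits weak solutions and charged initial data.

\begin{lem}\label{lemmax}
One has $n_*\leq n_i\leq n^*$. In particular $|\rho|\leq M$ and $\sigma_0\leq\sigma\leq M$, where $\sigma_0=\bar mn_*$.
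\end{lem}

\begin{proof}
Let $F(s)=\frac12\dist(s,[n_*,n^*])^2$ and $G(s)=\int_{n_*}^srF''(r)\,dr$. The function $G$ is nondecreasing on $[0,\infty)$, and $F'(n_i)$ and $G(n_i)$ vanish on $\p\Omega$. Testing \eqref{sysa} with $F'(n_i)/m_i$ and summing, we get
\[
\frac d{dt}\sum_i\io\frac{F(n_i)}{m_i}\,dx\leq-V\sum_is_i\io\na G(n_i)\cdot\na\psi\,dx
=-\frac1{\ve^2}\io\bigl(G(n_1)-G(n_2)\bigr)(n_1-n_2)\,dx\leq0.
\]
Since $F(n_i(0))=0$, the lemma follows.
\end{proof}

The next identity is the basis of the paper.

\begin{lem}\label{lemid}
Let $r\in C^1(\overline\Omega)$ with $r=\gamma$ on $\p\Omega$, and let $a_i=n_i-r$. Then
\begin{equation}\label{key}
V\sum_is_i\io a_i\dive(n_i\na\psi)\,dx=-\lam^2\io\lap\psi\,\bigl(\bar n\lap\psi+\na r\cdot\na\psi\bigr)\,dx.
\end{equation}
\end{lem}

\begin{proof}
Since $a_i\in H^1_0$, we have
\[
\io a_i\dive(n_i\na\psi)\,dx=\io\Bigl(\frac12a_i^2\lap\psi+a_i\dive(r\na\psi)\Bigr)dx.
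\]
It remains to use $a_1-a_2=\rho$, $\frac12(a_1^2-a_2^2)=\rho(\bar n-r)$ and $V\rho=-\lam^2\lap\psi$.
\end{proof}

We now estimate the dissipation
\[
\cD(t)=\int_0^t\bigl(\|\na\vec n\|^2+\lam^2\|\lap\psi\|^2\bigr)\,dt'.
\]

\begin{lem}\label{lembasic}
There is $\ve_0>0$ such that for $\ve\leq\ve_0$, $V\geq1$ and $t\leq T$,
\begin{gather}
\cD(t)\leq M\Bigl(1+V\int_0^t\|\rho\|\|\na\psi\|\,dt'+\int_0^t\|u\|\,dt'\Bigr),\label{b1}\\
\|u(t)\|^2+\int_0^t\bigl(\|\na u\|^2+V^2\|\na\psi\|^2\bigr)dt'\leq M(L+V^2t).\label{b2}
\end{gather}
In particular $\|u(t)\|\leq MV$. If moreover $\mu\leq1$, then
\begin{equation}\label{b3}
\cD(t)\leq M\Bigl(1+Lt+\int_0^t\|u\|\,dt'\Bigr)\andf\lam^2\|\na\psi(t)\|^2\leq M\bigl(L+\cD(t)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We test \eqref{sysa} with $a_i/m_i$, where $a_i=n_i-\Gamma$. By Lemma \ref{lemid},
\begin{multline*}
\frac d{dt}\sum_i\frac{\|a_i\|^2}{2m_i}+\sum_i\frac{\|\na a_i\|^2}{|z_i|}+\lam^2\io\bar n|\lap\psi|^2dx\\
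=V\io\rho\na\Gamma\cdot\na\psi\,dx-\sum_i\frac1{m_i}\io a_iu\cdot\na\Gamma\,dx.
\end{multline*}
With Lemma \ref{lemmax}, this gives \eqref{b1}. As $V\|\rho\|=\lam^2\|\lap\psi\|$, it also gives
\begin{equation}\label{b4}
\cD(t)\leq M\Bigl(1+\lam^2\int_0^t\|\na\psi\|^2dt'+\int_0^t\|u\|\,dt'\Bigr).
\end{equation}

Next let $\omega=\psi-\Psi$, so that $\lam^2\|\na\omega(0)\|^2\leq ML$ by \eqref{data}. Testing \eqref{charge} with $\omega/V$ yields
\begin{equation}\label{field}
\frac{\ve^2}2\frac d{dt}\|\na\omega\|^2+\io\sigma\na\psi\cdot\na\omega\,dx=\frac1V\io(\rho u-\na b)\cdot\na\omega\,dx.
\end{equation}
We multiply by $V^2$, integrate in time, and add the energy inequality of $u$, in which the work of the force is $-V\io\rho u\cdot\na\psi\,dx$. The terms containing $\rho u$ add up to $-V\io\rho u\cdot\na\Psi\,dx$, which is at most $\frac\nu2\|\na u\|^2+MV^2$. Since $\sigma\na\psi\cdot\na\omega\geq\frac{\sigma_0}2|\na\omega|^2-M$, Young's inequality leads to
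\begin{equation}\label{b5}
\|u(t)\|^2+\int_0^t\bigl(\|\na u\|^2+V^2\|\na\psi\|^2\bigr)dt'\leq M\bigl(L+V^2t+\cD(t)\bigr).
\end{equation}
We insert \eqref{b5} into \eqref{b4}. The term $M\ve^2\cD$ is absorbed for $\ve\leq\ve_0$, and so
\begin{equation}\label{b6}
\cD(t)\leq M\Bigl(1+\ve^2L+Lt+\int_0^t\|u\|\,dt'\Bigr).
\end{equation}
By \eqref{b5}, the last integral is at most $Mt(V+\cD(t)^{1/2})$. Hence $\cD(t)\leq M(L+V^2t)$, and \eqref{b2} follows. The first part of \eqref{b3} follows from \eqref{b6} and \eqref{param}.

Finally, \eqref{field} and $\|u\|\leq MV$ imply
\[
\ve^2\frac d{dt}\|\na\omega\|^2+\sigma_0\|\na\omega\|^2\leq M\bigl(1+V^{-2}\|\na\vec n\|^2\bigr).
\]
Thus $\|\na\omega(t)\|^2\leq\|\na\omega(0)\|^2+M+M\lam^{-2}\cD(t)$, which completes the proof.
\end{proof}

From now on $\ve\leq\ve_0$. Under \eqref{H}, the bounds can be made to depend on the voltage through $\lam$ only.

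\begin{lem}\label{lemH}
Assume \eqref{H} and $\mu\leq1$. Then for $t\leq T$,
\begin{equation}\label{h1}
\cD(t)+\|u\|_{L^2_t(L^2)}\leq M(1+Lt).
\end{equation}
If $\lam$ stays bounded, then $\lam^2\na\psi\otimes\na\psi$ stays bounded in $L^{4/d}_T(L^2)$. If in addition $d=2$, then $u$ stays bounded in $L^\infty_T(L^2)\cap L^2_T(H^1_0)$.
\end{lem}

\begin{proof}
Put $y=\lam^2\|\psi\|_{H^2}^2$ and $Y(t)=\int_0^ty\,dt'$, so that $Y(t)\leq M(Lt+\cD(t))$. Up to a gradient, the force in \eqref{sysc} is $\dive(\lam^2\na\psi\otimes\na\psi)$. Ladyzhenskaya's inequality and \eqref{b3} give
\begin{equation}\label{h2}
\lam^2\|\na\psi\|_{L^4}^2\leq M(L+\cD)^{1-d/4}y^{d/4}.
\end{equation}
If $d=2$, the energy inequality therefore yields
\begin{equation}\label{h3}
\|u(t)\|^2+\nu\int_0^t\|\na u\|^2dt'\leq M+M\bigl(L+\cD(t)\bigr)Y(t).
\end{equation}
If $d=3$, then $\iota=0$. Let $A$ be the Stokes operator and $\mathbb P$ the Leray projector. Duhamel's formula and the bound $\|e^{-tA}\mathbb P\dive F\|\leq Mt^{-1/2}\|F\|$ yield
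\begin{equation}\label{h4}
\|u(t)\|\leq M+M\int_0^t(t-t')^{-1/2}\bigl(L+\cD(t')\bigr)^{1/4}y(t')^{3/4}\,dt'.
\end{equation}
In both cases, for every $\eta>0$,
\[
\int_0^t\|u\|\,dt'\leq\eta Y(t)+M_\eta\int_0^t\bigl(L+\cD(t')\bigr)\,dt'.
\]
We insert this into \eqref{b3} with $\eta$ small. Gronwall's inequality gives $\cD(t)+Y(t)\leq M(1+Lt)$, and so $L+\cD\leq ML$. The bound on $\|u\|_{L^2_t(L^2)}$ now follows from \eqref{h3} if $d=2$. If $d=3$, Young's convolution inequality in \eqref{h4} bounds this norm by $M+M(Lt)^{1/4}Y(t)^{3/4}$, which suffices. The remaining assertions follow from \eqref{h2} and \eqref{h3}.
\end{proof}

The last lemma concerns the current through the boundary. Let
\[
\zeta(x)=\min\{1,V\dist(x,\p\Omega)\}.
\]
The functions $1-\zeta$ and $\na\zeta$ are supported in a boundary strip of width $1/V$. On this strip, the $L^2$ norm of any $F\in H^1$ is at most $MV^{-1/2}\|F\|_{H^1}$. Moreover $\|f\na\zeta\|\leq M\|\na f\|$ for $f\in H_0^1$, by Hardy's inequality. Therefore
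\begin{equation}\label{strip}
\begin{gathered}
\|1-\zeta\|\leq MV^{-1/2},\qquad\|\na\zeta\|\leq MV^{1/2},\qquad\|\na\zeta\|_{L^1}\leq M,\\
\io|f||F||\na\zeta|\,dx\leq MV^{-1/2}\|\na f\|\|F\|_{H^1}\qquad\hbox{for }f\in H^1_0,\ F\in H^1.
\end{gathered}
\end{equation}
For $\xi\in C^1([0,T]\times\overline\Omega)$, testing \eqref{charge} with $\xi\zeta$ gives
\begin{equation}\label{test}
V\io\sigma\na\psi\cdot\na(\xi\zeta)\,dx=-\frac d{dt}\io\rho\xi\zeta\,dx+\io\rho\zeta\pt\xi\,dx+\io(\rho u-\na b)\cdot\na(\xi\zeta)\,dx.
\end{equation}

\begin{lem}\label{lemflux}
Let $|\xi|+|\na\xi|\leq1$, and put
\[
\cF(\xi)=\io\sigma\na\psi\cdot\na\xi\,dx-\bar m\int_{\p\Omega}\gamma\,\p_N\psi\,\xi\,dS.
\]
Then for $t\leq T$,
\[
\Bigl|\int_0^t\cF(\xi)\,dt'\Bigr|\leq\frac MV+M\int_0^t\Bigl(\frac{\|\pt\xi\|_{L^\infty}}V+\frac{(1+\|\na\vec n\|)(1+\|\psi\|_{H^2})}{V^{1/2}}+\frac{\|\na u\|}{V^{3/2}}+\|\rho\|\Bigr)dt'.
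\]
\end{lem}

\begin{proof}
Let $\tilde\sigma=\sigma-\bar m\Gamma\in H^1_0$. Green's formula gives $\cF(\xi)=\io\bigl(\tilde\sigma\na\psi\cdot\na\xi-\bar m\xi\dive(\Gamma\na\psi)\bigr)dx$, and the same formula with $\xi\zeta$ in place of $\xi$. Hence
\[
\cF(\xi)-\cF(\xi\zeta)=\io(1-\zeta)\bigl(\tilde\sigma\na\psi\cdot\na\xi-\bar m\xi\dive(\Gamma\na\psi)\bigr)dx-\io\tilde\sigma\xi\na\psi\cdot\na\zeta\,dx.
\]
By \eqref{strip}, this is bounded by $MV^{-1/2}(1+\|\na\vec n\|)\|\psi\|_{H^2}$. On the other hand, $V\cF(\xi\zeta)$ is the left-hand side of \eqref{test}. By \eqref{strip} again, the last integral in \eqref{test} is bounded by
\[
M\bigl(\|\rho\|\|u\|+V^{-1/2}\|\na u\|+V^{1/2}\|\na\vec n\|\bigr).
\]
We conclude by using $\|u\|\leq MV$.
\end{proof}

\section{The size of the charge density}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
\noindent{\bf Step 1.} The upper bounds.

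By Lemma \ref{lemmax}, we may assume $\mu\leq1$. From \eqref{sysb},
\begin{equation}\label{rhoD}
\int_0^t\|\rho\|^2dt'=\ve^2\lam^2\int_0^t\|\lap\psi\|^2dt'\leq\ve^2\cD(t).
\end{equation}
Lemma \ref{lembasic} and \eqref{param} give $\cD(T)\leq MV$. Under \eqref{H}, Lemma \ref{lemH} gives $\cD(T)\leq ML$. Since $\ve^2L=\ve^2+\mu^2$, this proves \eqref{upper}.

\smallskip\noindent{\bf Step 2.} The lower bound.

Suppose that $\|\rho\|_{L^2_T(L^2)}\leq\eta\min\{1,\mu\}$ for some $\eta\in(0,1)$. Then $\|\psi-\Psi\|_{L^2_T(H^2)}\leq M\eta$ by \eqref{sysb}. As $\|\rho\|_{L^3}\leq M\|\rho\|^{2/3}$, the energy inequality of $u$ gives
\[
\|u\|_{L^\infty_T(L^2)}\leq M+2V\int_0^T\|\rho\|_{L^3}\|\na\psi\|_{L^6}\,dt\leq M(1+\eta^{2/3}V).
\]
Consequently $\cD(T)\leq M(1+\eta^{2/3}V)$ by \eqref{b1}.

We apply Lemma \ref{lemflux} with $\xi=1$. By the trace theorem, $|\cF(1)+\bar mj|\leq M\|\psi-\Psi\|_{H^2}$. By \eqref{b2}, $\|\na u\|_{L^2_T(L^2)}\leq MV$. We thus obtain
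\[
T\bar m|j|\leq M\bigl(\eta^{1/3}+V^{-1/2}\bigr).
\]
This is impossible if $\eta$ is a sufficiently small constant and $V$ is sufficiently large, which proves \eqref{lower}.

Finally, if $\ve\to0$ while $\mu$ stays away from zero, then $V\to\infty$ and \eqref{lower} applies. Together with \eqref{upper}, this gives the last assertion.
\end{proof}

\section{The global convergence}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
We treat the two cases together. Put $\theta=1$ in case (1) and $\theta=\lam^2$ in case (2), and let $\tau=\theta t$. Throughout this proof, all functions and norms refer to $(\tau,x)\in Q$. Since $L/\theta$ is bounded, so is $Lt$ on $Q$, and constants may depend on this bound. Note also that $\theta\leq L$ and $L/V=V^{-1}+\mu\to0$.

\smallskip\noindent{\bf Step 1.} Uniform bounds.

From \eqref{b2}, \eqref{h1} and \eqref{rhoD}, we read off
\begin{equation}\label{g1}
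\begin{gathered}
\|\na\psi\|_{L^2(Q)}\leq M,\qquad\|u\|_{L^\infty_T(L^2)}+\|\na u\|_{L^2(Q)}\leq MV,\\
\|\na\vec n\|_{L^2(Q)}+\lam\|\lap\psi\|_{L^2(Q)}+\|u\|_{L^2(Q)}+\ve^{-1}\|\rho\|_{L^2(Q)}\leq M\sqrt\theta.
\end{gathered}
\end{equation}
As $\rho$ is bounded and $\ve^2\theta\leq2\mu$, we have $\rho\to0$ in $L^5(Q)$. By interpolation, $u/V$ is bounded in $L^{10/3}(Q)$. Therefore
\begin{equation}\label{g2}
V^{-1}(\rho u-\na b)\to0\qquad\hbox{in }L^2(Q).
\end{equation}
Along a subsequence, $k\rightharpoonup n$ weakly-$*$ in $L^\infty(Q)$ and $\psi\rightharpoonup\phi$ in $L^2_T(H^1)$, with $n_*\leq n\leq n^*$ and $\phi=W$ on $\p\Omega$. The functions $n_i-k$ and $\sigma-\bar mk$ are constant multiples of $\rho$. Hence $n_i\rightharpoonup n$ and $\sigma\rightharpoonup\bar mn$. For the same reason, \eqref{data} gives $k(0)\rightharpoonup n_0$. Unless $\lam\to0$, \eqref{g1} also gives $\psi\rightharpoonup\phi$ in $L^2_T(H^2)$.

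\smallskip\noindent{\bf Step 2.} The limit of the current.

In the variable $\tau$, equation \eqref{kohl} reads
\begin{equation}\label{g3}
\p_\tau k=\dive\Bigl(\frac1\theta\bigl(m\na(c_1+c_2)-uk\bigr)-\frac{m\lam^2}\theta\lap\psi\na\psi\Bigr).
\end{equation}
By \eqref{g1}, the flux is bounded in $L^1(Q)$, so that $\p_\tau k$ is bounded in $L^1_T(H^{-3})$. We use the following result \cite[Corollary 4]{Si}: if $X\subset B\subset X_1$ are Banach spaces and the first embedding is compact, then a family bounded in $L^2_T(X)$, with time derivatives bounded in $L^1_T(X_1)$, is relatively compact in $L^2_T(B)$.

In case (1), we take $X=H^1$ and obtain $k\to n$ in $L^2(Q)$. Thus $n_i\to n$ in $L^2(Q)$. In case (2), we take $X=L^2$ and obtain $k\to n$ in $L^2_T(H^{-1})$, while $\na\psi\cdot F$ converges weakly in $L^2_T(H^1_0)$ for each vector field $F\in C_c^\infty(Q)$. In both cases $k\na\psi\to n\na\phi$ in distributions. Since $\rho\na\psi\to0$ in $L^1(Q)$, we deduce
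\begin{equation}\label{g4}
\sigma\na\psi\rightharpoonup\bar mn\na\phi\qquad\hbox{in }L^2(Q).
\end{equation}
Now \eqref{charge} reads $\dive(\sigma\na\psi)=\frac\theta V\p_\tau\rho+\frac1V\dive(\rho u-\na b)$. By \eqref{g2} and \eqref{g4}, we get $\dive(n\na\phi)=0$.

\smallskip\noindent{\bf Step 3.} Strong convergence of the field.

We integrate \eqref{field} and use \eqref{g2}, together with $\ve^2\theta\|\na\omega(0)\|^2\leq M\theta L/V^2\to0$. This gives
\[
\limsup\int_Q\sigma\na\psi\cdot\na(\psi-\Psi)\leq0.
\]
We then write
\[
\int_Q\sigma|\na(\psi-\phi)|^2=\int_Q\sigma\na\psi\cdot\na(\psi-\Psi)-\int_Q\sigma\na\psi\cdot\na(\phi-\Psi)-\int_Q(\sigma\na\psi-\sigma\na\phi)\cdot\na\phi.
\]
By Step 2, the second integral on the right tends to $\bar m\int_Qn\na\phi\cdot\na(\phi-\Psi)=0$. The third tends to zero by \eqref{g4} and the weak-$*$ convergence of $\sigma$. Since $\sigma\geq\sigma_0$, we conclude that $\na\psi\to\na\phi$ in $L^2(Q)$.

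\smallskip\noindent{\bf Step 4.} The limit equations in case (1).

If $\ell>0$, then $\lap\psi$ converges weakly and $\na\psi$ strongly in $L^2(Q)$, so $\lam^2\lap\psi\na\psi\rightharpoonup\ell^2\lap\phi\na\phi$ in $L^1(Q)$. If $\ell=0$, the $L^1(Q)$ norm of this term is $O(\lam)$ by \eqref{g1}. After a further extraction, $u\rightharpoonup v$ in $L^2(Q)$, and so $uk\rightharpoonup vn$. We pass to the limit in \eqref{g3} against test functions in $C_c^\infty([0,T)\times\Omega)$, and obtain the equation of $n$ with datum $n_0$. Moreover $n-\Gamma\in L^2_T(H^1_0)$ by \eqref{g1}.

By Step 3 and Lemma \ref{lemH}, $\lam^2\na\psi\otimes\na\psi\rightharpoonup\ell^2\na\phi\otimes\na\phi$ in $L^{4/d}_T(L^2)$. If $d=3$, we pass to the weak limit in Duhamel's formula, which is linear and bounded from $L^2\times L^{4/3}_T(L^2)$ to $L^2(Q)$. If $d=2$, then $u$ is bounded in the energy class and the force is bounded in $L^2_T(H^{-1})$, up to a gradient. The usual compactness argument \cite{CF} gives $u\to v$ in $L^2(Q)$, and hence the equation of $v$.

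If $\ell=0$, then $v$ is the unique solution of the unforced fluid equation. Next, $n$ is unique, as one sees by testing the equation of the difference of two solutions with this difference. Finally $\phi$ is determined by $n$. So the whole sequence converges.

\smallskip\noindent{\bf Step 5.} The limit equations in case (2).

By \eqref{g1}, the first part of the flux in \eqref{g3} is $O(\lam^{-1})$ in $L^2(Q)$. The second part converges as in Step 4. This gives \eqref{lim2} with datum $n_0$.

To obtain the boundary condition, let $\xi\in C^1(\overline Q)$. We apply Lemma \ref{lemflux} to $\xi(\lam^2t,x)$ on $[0,T/\lam^2]$, and multiply by $\lam^2$. In view of \eqref{g1},
\[
\Bigl|\int_0^T\cF(\xi)\,d\tau\Bigr|\leq M_\xi\Bigl(\frac{\lam^2}V+\frac\lam{V^{1/2}}+\frac1{V^{1/2}}+\mu\Bigr)\leq M_\xi\bigl(\sqrt\mu+V^{-1/2}\bigr)\to0.
\]
By \eqref{g4} and the weak convergence of $\psi$ in $L^2_T(H^2)$, this yields \eqref{bc2}. The proof of Theorem \ref{thm2} is complete.
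\end{proof}

\section{The convergence rate in $L^\infty(L^2)$}\label{sec5}

In this section the hypotheses of Theorem \ref{thm3} are in force, $\mu\leq1$, $t\leq T/L$, and constants may depend on $M_1$. We put
\[
a_i=n_i-n,\quad\bar a=\bar n-n,\quad\chi=\psi-\phi,\quad w=u-v,\quad\tilde\sigma=\sigma-\bar mn.
\]
All of these vanish on $\p\Omega$, as does $\rho=a_1-a_2$. We also put $g=\lap\phi$ and
\[
H=\|\vec a\|^2+\frac{\|w\|^2}L,\qquad Z=\lam^2\|\na\chi\|^2,\qquad\Theta=\|\na\vec a\|^2+\frac{\|\na w\|^2}L+\lam^2\|\lap\chi\|^2,
\]
so that $E=H+Z/L$. We call a term \emph{admissible} if, for every $\eta\in(0,1)$, its absolute value is at most
\[
(\eta+M\sqrt\mu)\,\Theta+M_\eta(LH+Z+L\mu).
\]

\begin{prop}\label{prop}
There is an admissible term $R$ such that
\begin{equation}\label{mod}
\frac d{dt}\Bigl(\sum_i\frac{\|a_i\|^2}{2m_i}+\frac\mu{\bar m}\io\rho g\zeta\,dx\Bigr)+\sum_i\frac{\|\na a_i\|^2}{|z_i|}+\lam^2\io\bar n|\lap\chi|^2dx=R.
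\end{equation}
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} A list of admissible terms.

By Young's inequality and $\lam^2=\mu V\leq L$, the following terms are admissible:
\begin{equation}\label{adm}
\begin{gathered}
\lam^2\bigl(\|\lap\chi\|+\|\vec a\|\bigr)\bigl(\|\vec a\|+\|\na\chi\|\bigr),\qquad\|\vec a\|\bigl(\|w\|+\sqrt\mu\bigr),\\
\lam^2V^{-1/2}\bigl(\|\lap\chi\|+\|\na\vec a\|+\|\na\vec a\|\|\lap\chi\|\bigr),\qquad\mu\bigl(L+\|\na w\|\bigr).
\end{gathered}
\end{equation}
For the third one, we used $(\lam^2+\lam^4)/V=L\mu$ and $\lam V^{-1/2}=\sqrt\mu$. The term $L\|\rho\|$ is admissible as well. Indeed, by \eqref{sysb},
\[
L\|\rho\|\leq ML\mu+L\mu\|\lap\chi\|\leq ML\mu+\eta\lam^2\|\lap\chi\|^2+\eta^{-1}\ve^2L^2,
\]
and $\ve^2L^2\leq2L\mu$ by \eqref{param}.

\smallskip\noindent{\bf Step 2.} The differential equality.

Let $f_i=\lap n/|z_i|-(\pt n+v\cdot\na n)/m_i$. Then $|f_i|\leq ML$ by \eqref{smooth}, and $f_1+f_2=\ell^2\dive(g\na\phi)$ by \eqref{lim1}. We test the equation of $a_i$ with $a_i/m_i$ and apply Lemma \ref{lemid} with $r=n$:
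\begin{multline}\label{m1}
\frac d{dt}\sum_i\frac{\|a_i\|^2}{2m_i}+\sum_i\frac{\|\na a_i\|^2}{|z_i|}=\lam^2S+(\ell^2-\lam^2)\io\bar a\dive(g\na\phi)\,dx\\
+\frac12\io\rho(f_1-f_2)\,dx-\sum_i\frac1{m_i}\io a_iw\cdot\na n\,dx,
\end{multline}
where
\[
S=-\io\lap\psi\,(\bar n\lap\psi+\na n\cdot\na\psi)\,dx+\io\bar a\dive(g\na\phi)\,dx.
\]
The last three terms of \eqref{m1} are admissible by Step 1. Since $\dive(n\na\phi)=0$, we have
\[
\bar n\lap\psi+\na n\cdot\na\psi=\bar n\lap\chi+\bar ag+\na n\cdot\na\chi.
\]
We multiply this by $\lap\psi=\lap\chi+g$. The terms $\bar ag^2$ in $S$ cancel, and an integration by parts gives
\begin{equation}\label{m2}
S=-\io\bar n|\lap\chi|^2dx-\io\lap\chi\,(2\bar ag+\na n\cdot\na\chi)\,dx-\io g\dive F\,dx,
\end{equation}
with $F=n\na\chi+\bar a\na\phi$. After multiplication by $\lam^2$, the second integral is admissible.

\smallskip\noindent{\bf Step 3.} The linear term.

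The last integral in \eqref{m2} is only linear in the error. We split it as
\begin{equation}\label{m3}
-\io g\dive F\,dx=\io F\cdot\na(g\zeta)\,dx-\io g(1-\zeta)\dive F\,dx.
\end{equation}
By \eqref{strip}, the second integral on the right is bounded by $MV^{-1/2}(\|\lap\chi\|+\|\na\vec a\|)$. For the first, the relation $\tilde\sigma=\bar m\bar a+\frac12(m_1-m_2)\rho$ gives
\[
\bar mF=\sigma\na\psi-\bar mn\na\phi-\tilde\sigma\na\chi-\tfrac12(m_1-m_2)\rho\na\phi.
\]
The field $n\na\phi$ is divergence free and does not contribute. By \eqref{strip},
\begin{align*}
\Bigl|\io\tilde\sigma\na\chi\cdot\na(g\zeta)\,dx\Bigr|&\leq M\bigl(\|\vec a\|\|\na\chi\|+V^{-1/2}\|\na\vec a\|\|\lap\chi\|\bigr),\\
\Bigl|\io\rho\na\phi\cdot\na(g\zeta)\,dx\Bigr|&\leq M\bigl(\|\rho\|+V^{-1/2}\|\na\vec a\|\bigr).
\end{align*}
After multiplication by $\lam^2$, all these bounds are admissible. For the remaining term $\sigma\na\psi$, we use \eqref{test} with $\xi=g$:
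\[
\lam^2\io\sigma\na\psi\cdot\na(g\zeta)\,dx+\mu\frac d{dt}\io\rho g\zeta\,dx
=\mu\io\rho\zeta\pt g\,dx+\mu\io(\rho u-\na b)\cdot\na(g\zeta)\,dx.
\]
Since $b=(D_1-D_2)n+D_1a_1-D_2a_2$, it follows from \eqref{smooth} and \eqref{strip} that the right-hand side is bounded by
\[
M\mu\bigl(L+\|\na w\|+V^{1/2}\|\na\vec a\|\bigr).
\]
This is admissible, because $\mu V^{1/2}=\lam^2V^{-1/2}$. Combining \eqref{m1}, \eqref{m2} and \eqref{m3}, we obtain \eqref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $Z$ is continuous, and $Z(0)\leq M_1L\mu$. For small $\mu$, we may therefore define
\[
T^\star=\sup\bigl\{t\leq T/L:\ Z\leq L\mu^{3/4}\hbox{ on }[0,t]\bigr\}>0.
\]
Below we take $t\leq T^\star$.

\smallskip\noindent{\bf Step 1.} The estimate of the field.

We test \eqref{charge} with $\chi/V$. Using $\rho/V=-\ve^2(\lap\chi+g)$ and $\dive(n\na\phi)=0$, we find
\[
\frac{\ve^2}2\frac d{dt}\|\na\chi\|^2+\io\sigma|\na\chi|^2dx=\ve^2\io\chi\pt g\,dx-\io\tilde\sigma\na\phi\cdot\na\chi\,dx+\frac1V\io(\rho u-\na b)\cdot\na\chi\,dx.
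\]
The right-hand side is bounded by $M\bigl(\ve^2L+\|\vec a\|+V^{-1}(1+\|w\|+\|\na\vec a\|)\bigr)\|\na\chi\|$. We multiply by $\lam^2$ and use \eqref{param} to get
\[
\ve^2Z'+\sigma_0Z\leq M(L\mu+LH+\ve^2\Theta).
\]
Since $Lt\leq T$, this implies
\begin{gather}
\int_0^tZ\,dt'\leq M\Bigl(\mu+L\int_0^tH\,dt'+\ve^2\int_0^t\Theta\,dt'\Bigr),\label{z1}\\
Z(t)\leq M\Bigl(L\mu+L\sup_{[0,t]}H+\int_0^t\Theta\,dt'\Bigr).\label{z2}
\end{gather}

\smallskip\noindent{\bf Step 2.} The estimate of the velocity.

Since $u$ satisfies the energy inequality and $v$ is classical, the standard weak-strong computation \cite{Se} gives
\[
\|w(t)\|^2+\nu\int_0^t\|\na w\|^2dt'\leq\|w(0)\|^2+M\int_0^t\bigl(\|w\|^2+\|\lam^2\na\psi\otimes\na\psi-\ell^2\na\phi\otimes\na\phi\|^2\bigr)dt'.
\]
The last square is at most $M(\mu+LZ+\lam^4\|\na\chi\|_{L^4}^4)$. By Lemma \ref{lemmax} and \eqref{sysb}, we have $|\lap\chi|\leq M/\mu$. The Gagliardo-Nirenberg inequality thus gives
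\[
\|\na\chi\|_{L^3}\leq M\|\na\chi\|^{3/4}\|\lap\chi\|_{L^6}^{1/4}\leq M\mu^{-1/4}\|\na\chi\|^{3/4}.
\]
As $\|\na\chi\|_{L^4}^4\leq\|\na\chi\|_{L^3}^2\|\na\chi\|_{L^6}^2$ and $\lam^2\leq L$, the definition of $T^\star$ yields
\[
\frac{\lam^4}L\|\na\chi\|_{L^4}^4\leq M\mu^{-1/2}\Bigl(\frac ZL\Bigr)^{3/4}\lam^2\|\lap\chi\|^2\leq M\mu^{1/16}\Theta.
\]
Consequently
\begin{equation}\label{w1}
\frac{\|w(t)\|^2}L+\frac\nu L\int_0^t\|\na w\|^2dt'\leq M\mu+M\int_0^t\bigl(H+Z+\mu^{1/16}\Theta\bigr)dt'.
\end{equation}

\smallskip\noindent{\bf Step 3.} Conclusion.

We integrate \eqref{mod}, in which $|\mu\io\rho g\zeta\,dx|\leq M\mu$. We then add \eqref{w1} and use \eqref{z1}. Choosing first $\eta$ and then $\mu_0$ small, and recalling that $\ve^2\leq\mu$, we absorb all terms containing $\Theta$ on the right-hand side. This leaves
\[
H(t)+\int_0^t\Theta\,dt'\leq M\mu+ML\int_0^tH\,dt'.
\]
Since $Lt\leq T$, Gronwall's inequality gives $H(t)+\int_0^t\Theta\,dt'\leq M\mu$. Then $Z(t)\leq ML\mu$ by \eqref{z2}. For $\mu_0$ small, this is at most $\frac12L\mu^{3/4}$. Hence $T^\star=T/L$, and \eqref{rate} follows.
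\end{proof}

\end{document}
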